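\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\jBra}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\DFT}{\widetilde{\mathcal F}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Modified scattering for NLS with a potential]{A short proof of modified
scattering for the cubic 1D NLS with a slowly decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stewart proved modified scattering for small solutions of the one-dimensional
cubic nonlinear Schr\"odinger equation with a potential $V$, provided that there
are no bound states, that $\jBra{x}^\gamma V\in L^1$ for some $\gamma>2$, and
that the solution is orthogonal to any zero-energy resonance. We give a short
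and elementary proof, which also covers the endpoint $\gamma=2$.

The idea is to replace the Galilean operator $x-2it\partial_x$ by
$x-2it(\partial_x-b)$, where $b$ is the logarithmic derivative of the zero-energy
Jost solutions. Together with one point value, this local operator measures the
distorted weighted norm, with an error that does not grow in time. The classical
argument for $V=0$ then applies. No Strichartz estimates, smoothing estimates,
$L^p$ bounds for wave operators, or wave packets are needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior for large $t$ of small solutions of
\begin{equation}\label{eq:nls}
 i\partial_tu-\partial_x^2u+V(x)u=\lambda|u|^2u,\qquad \lambda=\pm1,
\end{equation}
on the real line. The potential is real-valued, and we impose two conditions on
it:
\begin{gather}
 H=-\partial_x^2+V\ \text{ has no eigenvalues},\label{eq:spec}\\
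 \jBra{x}^2V\in L^1.\label{eq:decayV}
\end{gather}
Writing $\tilde u$ for the distorted Fourier transform of $u$, we also require
\begin{equation}\label{eq:zero}
 \tilde u(0,t)=0\quad\text{for all }t\ge1.
\end{equation}
This is no restriction when $V$ is generic. When $V$ is exceptional, it says that
$u(t)$ is orthogonal to the zero-energy resonance, as happens for even $V$ and
odd data.

For $V=0$, the proof of modified scattering rests on the operator
$J_0=x-2it\partial_x$, which commutes with the linear flow and obeys a product
rule on $|u|^2u$. With a potential, the operator that commutes with the flow is
$J_V=\DFT^*(i\partial_k+2tk)\DFT$, and it has no product rule. One can compare
$J_V$ with $J_0$, but the errors then carry a factor of $t$. We show that this
factor disappears if $J_0$ is replaced by a different first-order differential
operator.

\subsection{Previous work}

Small-data modified scattering for $V=0$ was proved by Hayashi and Naumkin
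\cite{HN}; other proofs include \cite{KP,IT}. Potentials were treated under
various hypotheses by Naumkin \cite{N1,N2}, Delort \cite{De}, and Germain,
Pusateri and Rousset \cite{GPR}, and the repulsive delta potential by Masaki,
Murphy and Segata \cite{MMS}. Chen and Pusateri \cite{CP1,CP2} reached
$\jBra{x}^\gamma V\in L^1$ with $\gamma>5/2$, and in \cite{CP2} they replaced
\eqref{eq:zero} by a symmetry condition on the resonance. With neither condition,
Polneau \cite{Po} obtained sharp decay for exponentially long times.

The theorem that we reprove is due to Stewart \cite{St}, who assumes $\gamma>2$.
He expresses each of $J_0$ and $J_V$ through the other, with three kinds of
error in each direction. These are controlled by local decay, Strichartz
estimates, and $L^p$ bounds for the wave operators and the scattering
coefficients. He then finds the asymptotics with the wave packets of \cite{IT}.
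Krieger, Schlag and Widmayer \cite{KSW} developed this approach for an inverse
square potential.

Our proof borrows several ideas. Comparing $J_V$ with a local operator, and
absorbing localized terms by improved local decay, is the strategy of \cite{St};
see also \cite{CP1}. Applying one stationary phase estimate to both $u$ and
$|u|^2u$ is the method of \cite{HN}, used with potentials in \cite{N1,N2,MMS}. The
factorization of $H$ in Lemma~\ref{lem:fact} and the passage to a
Zakharov--Shabat system come from the inverse scattering theory of Miura
potentials, due to Frayer, Hryniv, Mykytyuk and Perry \cite{FHMP,HMP}. Related
factorizations are used in the study of kinks, for example in \cite{LS}. Our
local norm is equivalent to $\nrm{w}_{L^2}+t\nrm{\sqrt H(e^{ix^2/4t}w)}_{L^2}$, and
norms of this type were used for higher powers by Cuccagna, Georgiev and
Visciglia \cite{CGV}. The new step, as far as we know, is to use the factorization
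to prove that this norm is equivalent to the distorted weighted norm, uniformly
in time (Theorem~\ref{thm:compare}).

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $V$ satisfy \eqref{eq:spec} and \eqref{eq:decayV}, and let
$0<\delta\le1/8$. There is $\epsilon_0>0$ with the following property. Let
\[
 u(1)=e^{iH}u_*,\qquad
 \nrm{\jBra{x}u_*}_{L^2}+\nrm{u_*}_{H^1}=\epsilon<\epsilon_0 .
\]
Then the solution of \eqref{eq:nls} is global. If it satisfies \eqref{eq:zero},
then for $t\ge1$
\begin{equation}\label{eq:decay}
 \nrm{u(t)}_{L^\infty}\lesssim\epsilon t^{-1/2},
\end{equation}
and there is $u_\infty\in L^2\cap L^\infty$ such that
\begin{equation}\label{eq:asympt}
 u(x,t)=t^{-1/2}\exp\left(-i\frac{x^2}{4t}
 -i\lambda\int_1^t\Big|\tilde u\Big(-\frac{x}{2t},s\Big)\Big|^2\frac{ds}{2s}\right)
 u_\infty\Big(\frac{x}{2t}\Big)+\mathcal R(x,t),
\end{equation}
where
\begin{equation}\label{eq:rates}
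 t^{1/2}\nrm{\mathcal R(t)}_{L^\infty}\lesssim\epsilon t^{-1/4+\delta},\qquad
 \nrm{\mathcal R(t)}_{L^2}\lesssim\epsilon t^{-1/2+\delta}.
\end{equation}
\end{thm}

\begin{rmk}[Comparison with \cite{St}]
Theorem~\ref{thm:main} contains \cite[Theorem 1]{St} and adds the endpoint
$\gamma=2$. The bounds \eqref{eq:rates} are those of \cite[Remark 1]{St} without
the terms that depend on $\gamma$.
\end{rmk}

\begin{rmk}[The phase]
In \cite{St} the phase integral is printed with $i/s$ in place of $1/(2s)$. The
extra $i$ is a misprint, since the correction must have modulus one. The factor
$1/2$ is dictated by the unitary normalization of $\tilde u$, and it agrees with
the asymptotic ODE in \cite{GPR,CP2}.
\end{rmk}

\subsection{Sketch of the argument}

We propagate bounds for the profile $g=e^{-itk^2}\tilde u$ in $H^1_k$ and in
$L^\infty_k$.

\subsubsection{The weighted norm}
In $i\partial_k+2tk$, only the second term involves $t$. We therefore translate
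multiplication by $k$ into physical space exactly, using the identity
\[
 \nrm{k\tilde w}_{L^2}^2=\nrm{(\partial_x-b)w}_{L^2}^2+\kappa|w(0)|^2 ,
\]
where $b$ is a decaying function and $\kappa\ge0$. This identity defines an
isometry, and the same isometry takes $i\partial_k$ to $x$ up to a bounded
operator. Thus $\nrm{J_Vw}_{L^2}$ is measured by $x-2it(\partial_x-b)$ and the
value $w(0)$. Since an isometry preserves norms, the upper and lower bounds come
from a single computation.

\subsubsection{The asymptotics}
The same factorization gives the generalized eigenfunctions the form
$a_+e^{ikx}+a_-e^{-ikx}$, with amplitudes that are Lipschitz on each side of
$k=0$ and of bounded variation in $x$. This reduces stationary phase to the free
case, uniformly on the whole line.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the linear theory, and
Section~\ref{sec:boot} sets up the bootstrap. The $H^1_k$ and $L^\infty_k$ bounds
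are proved in Sections~\ref{sec:weight} and~\ref{sec:asympt}, and
Section~\ref{sec:proof} concludes. The only results quoted without proof are the
textbook facts (A) and (B) in Section~\ref{sec:jost} and (C) in
Section~\ref{sec:boot}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Implicit constants depend only on $V$ and $\delta$. We write
$\jBra{x}=(1+x^2)^{1/2}$, $\bbR^*=\bbR\setminus\{0\}$, and
$\Sigma=\{w\in H^1:xw\in L^2\}$. The operator $H$ is defined by the form
$Q(w)=\int|w'|^2+V|w|^2\,dx$ on $H^1$.

If $F(x,z)$ is absolutely continuous in $x$ on each side of $x=0$, then the
fundamental theorem of calculus and Minkowski's inequality give
\begin{equation}\label{eq:freeze}
 \Big\lVert\sup_{x\ne0}|F(x,\cdot)|\Big\rVert_{L^p}
 \le\sum_\pm\nrm{F(0\pm,\cdot)}_{L^p}
 +\int_{\bbR^*}\nrm{\partial_xF(x,\cdot)}_{L^p}\,dx .
\end{equation}

\subsection{Spectral theory for \texorpdfstring{$H$}{H}}

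\subsubsection{Jost functions and the distorted Fourier transform}\label{sec:jost}

We recall two classical facts; see \cite[\S2]{DT} and \cite[Chapter 5]{Ya}.

\smallskip
\noindent(A) For real $k$, the equation $-f''+Vf=k^2f$ has unique solutions
$f_\pm(x,k)$ such that $f_\pm-e^{\pm ikx}$ and its $x$-derivative tend to $0$ as
$x\to\pm\infty$. They are continuous in $k$. For $k\ne0$ there are coefficients
with $0<|T(k)|\le1$ and
\begin{equation}\label{eq:TR}
 T(k)f_\pm(x,k)=f_\mp(x,-k)+R_\mp(k)f_\mp(x,k).
\end{equation}

\noindent(B) Set $\psi(x,\pm k)=(2\pi)^{-1/2}T(k)f_\pm(x,k)$ for $k>0$. Under
\eqref{eq:spec}, the map
\[
 \DFT w(k)=\tilde w(k)=\int\overline{\psi(x,k)}\,w(x)\,dx
\]
is unitary on $L^2$, has inverse $\DFT^*h=\int\psi(\cdot,k)h(k)\,dk$, and takes
$H$ to multiplication by $k^2$. In particular $Q(w)=\nrm{k\tilde w}_{L^2}^2\ge0$
and $\nrm{w}_{H^1}\approx\nrm{\jBra{k}\tilde w}_{L^2}$.

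\subsubsection{Factorization}

The next lemma is essentially contained in \cite[\S2]{HMP}. We include a proof.

\begin{lemma}\label{lem:fact}
The functions $f_\pm(\cdot,0)$ are positive. Define
\[
 \phi(x)=\frac{f_\pm(x,0)}{f_\pm(0,0)}\quad(\pm x\ge0),\qquad
 b=\frac{\phi'}{\phi},\qquad A=\partial_x-b,\qquad \kappa=b(0-)-b(0+).
\]
Then $\kappa\ge0$, $\jBra{x}b\in L^1$, $\jBra{x}^2b\in L^\infty$, and
\begin{equation}\label{eq:form}
 \nrm{k\tilde w}_{L^2}^2=Q(w)=\nrm{Aw}_{L^2}^2+\kappa|w(0)|^2,\qquad w\in H^1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_n(x)=\chi(x/n)$, where $\chi\in C_c^\infty$ is real and equals $1$ near
$0$. Suppose that the real function $f=f_+(\cdot,0)$ vanishes at $x_0$, and put
$w_n=\chi_nf\mathbf 1_{x>x_0}$. Integration by parts gives
$Q(w_n)=\int_{x_0}^\infty(\chi_n'f)^2\to0$. For a test function $\eta$ with
$\eta(x_0)=1$, it also gives $Q(w_n,\eta)=-f'(x_0)\neq0$ for large $n$. This
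contradicts the Cauchy--Schwarz inequality for $Q\ge0$. So $f_+(\cdot,0)>0$, and
likewise $f_-(\cdot,0)>0$.

Thus $\phi$ is positive and has positive limits at $\pm\infty$. For $\pm x>0$ we
have $\phi'(x)=-\int_x^{\pm\infty}V\phi$, so
$|b(x)|\lesssim\int_{|y|\ge|x|}|V(y)|\,dy$. The bounds on $b$ now follow from
\eqref{eq:decayV}. Since $b'+b^2=V$ on $\bbR^*$, we obtain \eqref{eq:form} by
expanding $|w'-bw|^2$ and integrating $b\,(|w|^2)'$ by parts on each half-line.
Finally, $0\le Q(\chi_n\phi)=\nrm{\chi_n'\phi}_{L^2}^2+\kappa\to\kappa$.
\end{proof}

Note that $\kappa=0$ exactly when $f_\pm(\cdot,0)$ are both multiples of $\phi$,
that is, when $V$ is exceptional. In that case $\phi$ is the resonance.

\subsubsection{Amplitudes}

For $x,k\ne0$, define $a=(a_+,a_-)$ by
\begin{equation}\label{eq:amp}
 \sqrt{2\pi}\,\psi=a_+e^{ikx}+a_-e^{-ikx},\qquad
 \sqrt{2\pi}\,A\psi=ik\,(a_+e^{ikx}-a_-e^{-ikx}).
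\end{equation}

\begin{lemma}\label{lem:amp}
For $x,k\neq0$ we have
\begin{gather}
 |a|+|\partial_ka|\lesssim1,\qquad
 |\partial_xa|+|\partial_x\partial_ka|\lesssim\jBra{x}|b(x)|,\label{eq:a1}\\
 |a_+-1|\lesssim\jBra{x}^{-1}\ \text{ if }kx<0,\qquad
 |a_-|\lesssim\jBra{x}^{-1}\ \text{ if }kx>0,\label{eq:a2}\\
 \kappa\,\big|\partial_k\big(\psi(0,k)/k\big)\big|\lesssim\jBra{k}^{-1}.
 \label{eq:a3}
\end{gather}
The limit $T(0+)$ exists, and it vanishes if and only if $\kappa>0$.
\end{lemma}

\begin{proof}
Replacing $V(x)$ by $V(-x)$ replaces $a(x,k)$ by $a(-x,-k)$, so we may take
$k>0$. Then $a=T\alpha$, where
$\alpha_\pm=\frac12e^{\mp ikx}\big(f_+\pm(ik)^{-1}Af_+\big)$. Since
$H=-(\partial_x+b)A$ on $\bbR^*$ and $f_+$ is $C^1$ in $x$,
\begin{equation}\label{eq:ZS}
 \partial_x\alpha_\pm=b\,e^{\mp2ikx}\alpha_\mp\quad(x\ne0),\qquad
 \alpha(0+,k)-\alpha(0-,k)=\frac{\kappa f_+(0,k)}{2ik}\binom{1}{-1}.
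\end{equation}
Let $\Phi(x,y,k)$, for $x,y\in[-\infty,\infty]$, be the propagator from $y$ to
$x$ of this ODE without the jump. The coefficients and their $k$-derivatives are
$O(\jBra{x}|b|)$, which is integrable. By Gr\"onwall's inequality, $\Phi$ is
$C^1$ in $k\in\bbR$, and $\Phi$ and $\partial_k\Phi$ are uniformly bounded. As
$\alpha(+\infty,k)=(1,0)$, we have
\[
 \alpha=\alpha^0+\frac{\kappa}{k}\alpha^1,\qquad
 \alpha^0=\Phi(x,+\infty,k)\binom10,\qquad
 \alpha^1=\frac i2f_+(0,k)\,\mathbf 1_{x<0}\,\Phi(x,0,k)\binom1{-1}.
\]
Here $f_+(0,k)=\alpha^0_+(0,k)+\alpha^0_-(0,k)$. Hence $f_+(0,k)$, $\alpha^0$ and
$\alpha^1$ are bounded together with their $k$-derivatives. By \eqref{eq:TR},
\begin{equation}\label{eq:limits}
 a(+\infty,k)=(T,0),\qquad a(-\infty,k)=(1,R_-),
\end{equation}
so $1/T=r_0+\kappa r_1/k$, where $r_j(k)=\alpha^j_+(-\infty,k)$.

If $\kappa=0$, then $T'=-T^2r_0'$ is bounded and $T(0+)=1/r_0(0)\neq0$.

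If $\kappa>0$, let $d=k/T=kr_0+\kappa r_1$. Then $|d|\ge k$ and
$|d'|\lesssim\jBra{k}$. At $k=0$ the ODE has the solution $\phi^{-1}(1,-1)$, so
$r_1(0)=if_+(0,0)/(2\phi(-\infty))\ne0$. It follows that $|d|\gtrsim\jBra{k}$.
Therefore $T/k=1/d$ and its derivative are $O(\jBra{k}^{-1})$. This proves
\eqref{eq:a3}, and shows that $T'$ is bounded and $T(0+)=0$.

In both cases $a=T\alpha^0+\kappa(T/k)\alpha^1$ satisfies the first bound in
\eqref{eq:a1}. The second follows from the ODE \eqref{eq:ZS}. To get
\eqref{eq:a2}, integrate $|\partial_xa|\lesssim|b|\lesssim\jBra{x}^{-2}$ from
$\pm\infty$ and use \eqref{eq:limits}.
\end{proof}

For $w\in L^1$, dominated convergence now gives
\[
 \tilde w(0\pm)=(2\pi)^{-1/2}\,\overline{T(0+)}\int f_\pm(x,0)w(x)\,dx .
\]
If $\kappa>0$, both limits vanish. If $\kappa=0$, both are nonzero multiples of
$\int\phi w$. So the condition $\tilde w(0)=0$ is unambiguous, and we set
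\[
 \Sigma_0=\{w\in\Sigma:\tilde w(0)=0\}.
\]

\begin{lemma}\label{lem:L2}
If $c$ is any of $a_+,a_-,\partial_ka_+,\partial_ka_-$, then
\begin{equation}\label{eq:pdo}
 \Big\lVert\int e^{\pm ikx}c(x,k)h(k)\,dk\Big\rVert_{L^2_x}
 \lesssim\nrm{h}_{L^2},\qquad h\in C_c^\infty(\bbR^*).
\end{equation}
Moreover, $\nrm{\tilde w}_{H^1(\bbR^*)}\lesssim\nrm{\jBra{x}w}_{L^2}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:freeze} to $F(x,z)=\int e^{\pm ikz}c(x,k)h(k)\,dk$. By
Plancherel's theorem and \eqref{eq:a1}, the right side is $O(\nrm{h}_{L^2})$.
Taking $x=z$ gives \eqref{eq:pdo}. Next, $\DFT^*h'=-\int\partial_k\psi\,h\,dk$ and
$\sqrt{2\pi}\,\partial_k\psi=\sum_\pm(\partial_ka_\pm\pm ixa_\pm)e^{\pm ikx}$.
Hence $\nrm{\jBra{x}^{-1}\DFT^*h'}_{L^2}\lesssim\nrm{h}_{L^2}$, and the last claim
follows by duality.
\end{proof}

\subsection{Dispersive estimates}

For $t\ge1$, define
\[
 P_tw(k)=e^{-itk^2}\tilde w(k),\qquad
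 D_tw(k)=\sqrt{2t}\,e^{-i\pi/4}e^{itk^2}w(-2tk).
\]
Both maps are unitary on $L^2$. If $w\in\Sigma_0$, then $\tilde w\in H^1(\bbR)$ by
Lemma~\ref{lem:L2}, and $k\tilde w\in L^2$. So we may define
\[
 \nrm{w}_{X_t}=\nrm{P_tw}_{H^1(\bbR)}
 =\big(\nrm{w}_{L^2}^2+\nrm{J_Vw}_{L^2}^2\big)^{1/2}.
\]
Put $\sigma_2=1/2$ and $\sigma_\infty=1/4$.

\begin{prop}\label{prop:disp}
For $w\in\Sigma_0$, $t\ge1$ and $p\in\{2,\infty\}$,
\begin{equation}\label{eq:disp}
 \nrm{D_tw-P_tw}_{L^p}\lesssim t^{-\sigma_p}\nrm{w}_{X_t}.
\end{equation}
In particular,
\begin{equation}\label{eq:point}
 \nrm{w}_{L^\infty}\lesssim t^{-1/2}\nrm{P_tw}_{L^\infty}+t^{-3/4}\nrm{w}_{X_t},
 \qquad |w(x)|\lesssim t^{-3/4}\jBra{x}^{1/2}\nrm{w}_{X_t}.
\end{equation}
\end{prop}

\begin{proof}
Let $g=P_tw$. Then $g\in L^1$ and $|g(k)|\le|k|^{1/2}\nrm{g'}_{L^2}$. By
\eqref{eq:amp}, for $x\neq0$,
\[
 w(x)=\frac1{\sqrt{2\pi}}\int e^{i(xk+tk^2)}G_x(k)\,dk,\qquad
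 G_x(k)=a_+(x,k)g(k)+a_-(x,-k)g(-k).
\]
Completing the square gives $D_tw(k)=(M_tG_x)(k)|_{x=-2tk}$, where
$M_t=e^{i\partial_k^2/4t}$ is convolution with
$\sqrt{t/\pi}\,e^{-i\pi/4}e^{itk^2}$.

The function $(e^{-i\xi^2/4t}-1)/\xi$ is $O(t^{-1/2})$ in $L^\infty$ and
$O(t^{-1/4})$ in $L^2$. Hence
$\nrm{(M_t-1)G}_{L^p}\lesssim t^{-\sigma_p}\nrm{G}_{H^1}$. Since $g(0)=0$, the
jump of $a$ at $k=0$ does not affect $G_x$, and \eqref{eq:a1} gives
\[
 \nrm{G_{0\pm}}_{H^1}\lesssim\nrm{g}_{H^1},\qquad
 \nrm{\partial_xG_x}_{H^1}\lesssim\jBra{x}|b(x)|\,\nrm{g}_{H^1}.
\]
Applying \eqref{eq:freeze} to $F(x,\cdot)=(M_t-1)G_x$, we get
\[
 \nrm{D_tw(k)-G_{-2tk}(k)}_{L^p_k}\lesssim t^{-\sigma_p}\nrm{g}_{H^1}.
\]
On the other hand, \eqref{eq:a2} gives
\[
 |G_{-2tk}(k)-g(k)|\lesssim\jBra{tk}^{-1}\big(|g(k)|+|g(-k)|\big)
 \lesssim\jBra{tk}^{-1}\min(1,|k|^{1/2})\nrm{g}_{H^1},
\]
which is $O(t^{-1/2}\nrm{g}_{H^1})$ in both $L^2$ and $L^\infty$. This proves
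\eqref{eq:disp}. Its case $p=\infty$ gives
$|w(x)|\lesssim t^{-1/2}|g(-x/2t)|+t^{-3/4}\nrm{g}_{H^1}$, and \eqref{eq:point}
follows.
\end{proof}

\section{The bootstrap argument}\label{sec:boot}

We use the standard Cauchy theory, which needs only that $V\in L^1$ is real; see
\cite[Chapters 4 and 6]{Ca}.

\smallskip
\noindent(C) The group $e^{itH}$ preserves $\Sigma$. For data in $\Sigma$ at
$t=1$, equation \eqref{eq:nls} has a unique global solution
$u\in C([1,\infty);\Sigma)$.
\smallskip

Let $u$ be as in Theorem~\ref{thm:main} and assume \eqref{eq:zero}. Set
$N=|u|^2u$ and $g(t)=P_tu(t)$. Since $N\in C([1,\infty);\Sigma)$,
Lemma~\ref{lem:L2} shows that $t\mapsto P_tN(t)$ is continuous into
$H^1(\bbR^*)$. By Duhamel's formula, $g$ is $C^1$ with values in that space, and
\begin{equation}\label{eq:profile}
 i\partial_tg=\lambda P_tN,\qquad g(1)=\tilde u_* .
\end{equation}
Evaluating at $k=0\pm$ and using \eqref{eq:zero}, we see that both $u(t)$ and
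$N(t)$ lie in $\Sigma_0$. Thus \eqref{eq:profile} holds in $H^1(\bbR)$, and
$\nrm{g(1)}_{H^1}\lesssim\epsilon$ by Lemma~\ref{lem:L2}.

For $\tau\ge1$ define
\[
 K=K(\tau)=\sup_{1\le t\le\tau}
 \big(\nrm{g(t)}_{L^\infty}+t^{-\delta}\nrm{g(t)}_{H^1}\big).
\]
This is a continuous function of $\tau$, and $K(1)\lesssim\epsilon$. By
\eqref{eq:point},
\begin{equation}\label{eq:apriori}
 \nrm{u(t)}_{L^\infty}\lesssim Kt^{-1/2},\qquad 1\le t\le\tau .
\end{equation}
The next two sections show that $K\lesssim\epsilon+K^3$, uniformly in $\tau$.

\section{Weighted estimates}\label{sec:weight}

\subsection{Statement of results}

\begin{prop}\label{prop:weight}
For $1\le t\le\tau$,
\[
 \nrm{N(t)}_{X_t}\lesssim K^3t^{-1+\delta},\qquad
 \nrm{g(t)}_{H^1}\lesssim(\epsilon+K^3)t^\delta .
\]
\end{prop}

This follows from a description of the $X_t$ norm in terms of the local operator
\[
 J=x-2itA=x-2it(\partial_x-b).
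\]

\begin{thm}\label{thm:compare}
Uniformly in $w\in\Sigma_0$ and $t\ge1$,
\[
 \nrm{w}_{X_t}\approx\nrm{w}_{L^2}+\nrm{Jw}_{L^2}+\sqrt\kappa\,t\,|w(0)| .
\]
\end{thm}

\subsection{Slow growth of the weighted norm}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Direct computation gives
\[
 JN=2|u|^2Ju-u^2\,\overline{Ju}-4it\,bN .
\]
Apply Theorem~\ref{thm:compare} first to $N$ and then to $u$, and use the second
bound in \eqref{eq:point} on the last term. This yields
\[
 \nrm{N}_{X_t}\lesssim\nrm{u}_{L^\infty}^2\nrm{u}_{X_t}+t\nrm{bN}_{L^2}
 \lesssim\nrm{u}_{L^\infty}^2\nrm{u}_{X_t}
 +t^{-5/4}\nrm{\jBra{x}^{3/2}b}_{L^2}\nrm{u}_{X_t}^3 .
\]
By Lemma~\ref{lem:fact},
$\nrm{\jBra{x}^{3/2}b}_{L^2}^2\le
\nrm{\jBra{x}^2b}_{L^\infty}\nrm{\jBra{x}b}_{L^1}<\infty$. Using
\eqref{eq:apriori} and $\delta\le1/8$, we obtain
\[
 \nrm{N}_{X_t}\lesssim K^3\big(t^{-1+\delta}+t^{-5/4+3\delta}\big)
 \lesssim K^3t^{-1+\delta}.
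\]
Integrating \eqref{eq:profile} in $H^1$ gives the bound for $g$.
\end{proof}

\subsection{Comparison of \texorpdfstring{$J$ and $J_V$}{J and JV}}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
The functions $k\tilde w$ with $w\in H^1$ are dense in $L^2$. By
\eqref{eq:form}, the rule
\begin{equation}\label{eq:U}
 U(k\tilde w)=-i\big(Aw,\ \sqrt\kappa\,w(0)\big),\qquad w\in H^1,
\end{equation}
therefore extends to a linear isometry $U:L^2\to L^2\oplus\mathbb C$. For
$h\in C_c^\infty(\bbR^*)$, take $w=\DFT^*(h/k)$ and use \eqref{eq:amp} to find
\[
 Uh=\left(\frac1{\sqrt{2\pi}}\int(a_+e^{ikx}-a_-e^{-ikx})h\,dk,\ \
 -i\sqrt\kappa\int\frac{\psi(0,k)}{k}h\,dk\right).
\]
Replace $h$ by $ih'$ and integrate by parts. The terms in which $\partial_k$
falls on the exponentials add up to $x\DFT^*h$, so
\[
 (x\DFT^*h,0)-U(ih')=
 \left(\frac i{\sqrt{2\pi}}\int
 (\partial_ka_+e^{ikx}-\partial_ka_-e^{-ikx})h\,dk,\ \
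 \sqrt\kappa\int\partial_k\Big(\frac{\psi(0,k)}{k}\Big)h\,dk\right).
\]
By \eqref{eq:pdo} and \eqref{eq:a3},
\begin{equation}\label{eq:comm}
 \nrm{(x\DFT^*h,0)-U(ih')}_{L^2\oplus\mathbb C}\lesssim\nrm{h}_{L^2}.
\end{equation}
Since $C_c^\infty(\bbR^*)$ is dense in $\{h\in H^1:h(0)=0\}$ and multiplication by
$x$ is closed, \eqref{eq:comm} holds for $h=\tilde w$ with $w\in\Sigma_0$.
Combining it with $2t$ times \eqref{eq:U}, we get
\[
 \big\lVert\big(Jw,\,-2it\sqrt\kappa\,w(0)\big)
 -U\big((i\partial_k+2tk)\tilde w\big)\big\rVert_{L^2\oplus\mathbb C}
 \lesssim\nrm{w}_{L^2}.
\]
The theorem follows, because $U$ is an isometry and
$\nrm{(i\partial_k+2tk)\tilde w}_{L^2}=\nrm{\partial_kP_tw}_{L^2}$.
\end{proof}

\section{Leading order asymptotics}\label{sec:asympt}

Define the real phase
\[
 \Theta(k,t)=\lambda\int_1^t|g(k,s)|^2\,\frac{ds}{2s}
 =\lambda\int_1^t|\tilde u(k,s)|^2\,\frac{ds}{2s}.
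\]

\begin{prop}\label{prop:ode}
For $1\le t\le\tau$ and $p\in\{2,\infty\}$,
\[
 \nrm{\partial_t(e^{i\Theta}g)}_{L^p}\lesssim K^3t^{-1-\sigma_p+\delta}.
\]
In particular, $\nrm{g(t)}_{L^\infty}\lesssim\epsilon+K^3$.
\end{prop}

\begin{proof}
We have $D_tN=\frac1{2t}|D_tu|^2D_tu$. So \eqref{eq:profile} gives
\[
 i\lambda e^{-i\Theta}\partial_t(e^{i\Theta}g)=P_tN-\frac{|g|^2g}{2t}
 =(P_tN-D_tN)+\frac1{2t}\big(|D_tu|^2D_tu-|g|^2g\big).
\]
Both $g$ and $D_tu$ are $O(K)$ in $L^\infty$, by \eqref{eq:apriori}. Applying
\eqref{eq:disp} to $N$ and to $u$, we bound the $L^p$ norm of the right side by a
constant times
\[
 t^{-\sigma_p}\big(\nrm{N}_{X_t}+K^2t^{-1}\nrm{u}_{X_t}\big)
 \lesssim K^3t^{-1-\sigma_p+\delta},
\]
where we used Proposition~\ref{prop:weight}. This is integrable in time, and the
case $p=\infty$ gives the last claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

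Propositions~\ref{prop:weight} and~\ref{prop:ode} give
$K(\tau)\lesssim\epsilon+K(\tau)^3$ for every $\tau\ge1$. Since $K$ is continuous
and $K(1)\lesssim\epsilon$, it follows that $K(\tau)\lesssim\epsilon$ for all
$\tau$ if $\epsilon_0$ is small. Then \eqref{eq:apriori} is \eqref{eq:decay}.

By Proposition~\ref{prop:ode}, $e^{i\Theta}g$ converges in $L^2\cap L^\infty$ to
a limit $W$, with
$\nrm{g-e^{-i\Theta}W}_{L^p}\lesssim\epsilon^3t^{-\sigma_p+\delta}$. Together with
\eqref{eq:disp}, this gives
\[
 \nrm{D_tu-e^{-i\Theta}W}_{L^p}\lesssim\epsilon t^{-\sigma_p+\delta},
 \qquad p\in\{2,\infty\}.
\]
Finally, $u(x,t)=(2t)^{-1/2}e^{i\pi/4}e^{-ix^2/4t}(D_tu)(-x/2t)$. Hence
\eqref{eq:asympt} and \eqref{eq:rates} hold with
$u_\infty(y)=2^{-1/2}e^{i\pi/4}W(-y)$. \qed

\begin{thebibliography}{99}

\bibitem{Ca} T.~Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant
Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

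\bibitem{CP1} G.~Chen and F.~Pusateri, The 1-dimensional nonlinear
Schr\"odinger equation with a weighted $L^1$ potential, \emph{Anal. PDE} 15
(2022), 937--982.

\bibitem{CP2} G.~Chen and F.~Pusateri, On the 1d cubic NLS with a non-generic
potential, arXiv:2205.01487.

\bibitem{CGV} S.~Cuccagna, V.~Georgiev and N.~Visciglia, Decay and scattering of
small solutions of pure power NLS in $\bbR$ with $p>3$ and with a potential,
\emph{Comm. Pure Appl. Math.} 67 (2014), 957--981.

\bibitem{DT} P.~Deift and E.~Trubowitz, Inverse scattering on the line,
\emph{Comm. Pure Appl. Math.} 32 (1979), 121--251.

\bibitem{De} J.-M.~Delort, Modified scattering for odd solutions of cubic
nonlinear Schr\"odinger equations with potential in dimension one, preprint,
2016.

\bibitem{FHMP} C.~Frayer, R.~O.~Hryniv, Ya.~V.~Mykytyuk and P.~A.~Perry, Inverse
scattering for Schr\"odinger operators with Miura potentials, I. Unique Riccati
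representatives and ZS-AKNS systems, arXiv:0910.0636.

\bibitem{GPR} P.~Germain, F.~Pusateri and F.~Rousset, The nonlinear
Schr\"odinger equation with a potential, \emph{Ann. Inst. H. Poincar\'e C Anal.
Non Lin\'eaire} 35 (2018), 1477--1530.

\bibitem{HN} N.~Hayashi and P.~I.~Naumkin, Asymptotics for large time of
solutions to the nonlinear Schr\"odinger and Hartree equations, \emph{Amer. J.
Math.} 120 (1998), 369--389.

\bibitem{HMP} R.~O.~Hryniv, Ya.~V.~Mykytyuk and P.~A.~Perry, Inverse scattering
on the line for Schr\"odinger operators with Miura potentials, II. Different
Riccati representatives, arXiv:0910.0639.

\bibitem{IT} M.~Ifrim and D.~Tataru, Global bounds for the cubic nonlinear
Schr\"odinger equation (NLS) in one space dimension, \emph{Nonlinearity} 28
(2015), 2661--2675.

\bibitem{KP} J.~Kato and F.~Pusateri, A new proof of long-range scattering for
critical nonlinear Schr\"odinger equations, \emph{Differential Integral
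Equations} 24 (2011), 923--940.

\bibitem{KSW} J.~Krieger, W.~Schlag and K.~Widmayer, The cubic NLS on the line
with an inverse square potential, arXiv:2508.01919.

\bibitem{LS} J.~L\"uhrmann and W.~Schlag, Asymptotic stability of the
sine-Gordon kink under odd perturbations, \emph{Duke Math. J.} 172 (2023).

\bibitem{MMS} S.~Masaki, J.~Murphy and J.~Segata, Modified scattering for the 1d
cubic NLS with a repulsive delta potential, arXiv:1708.00392.

\bibitem{N1} I.~Naumkin, Sharp asymptotic behavior of solutions for cubic
nonlinear Schr\"odinger equations with a potential, \emph{J. Math. Phys.} 57
(2016), 051501.

\bibitem{N2} I.~Naumkin, Nonlinear Schr\"odinger equations with exceptional
potentials, arXiv:1707.00503.

\bibitem{Po} N.~Polneau, Long time behavior of small solutions of NLS with
non-generic potentials in one dimension, arXiv:2607.01509.

\bibitem{St} G.~Stewart, Asymptotics for the cubic 1D NLS with a slowly decaying
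potential, arXiv:2408.03391.

\bibitem{Ya} D.~R.~Yafaev, \emph{Mathematical Scattering Theory: Analytic
Theory}, Mathematical Surveys and Monographs 158, Amer. Math. Soc., 2010.

\end{thebibliography}

\end{document}
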